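\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{theoi}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\wt}{\widetilde}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Universal covers of Hirzebruch's covering surfaces]{A short proof of the Shafarevich conjecture for Hirzebruch's covering surfaces with equal weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eyssidieux proved that the surfaces which Hirzebruch attached to a line arrangement and an exponent $N$ have holomorphically convex universal covers. This note gives a short and self-contained proof. It rests on one elementary lemma about meridians, valid for all $N$ at once.

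The last section uses the same lemma to compute the fundamental group when the relevant multiple points are collinear.
\end{abstract}

\maketitle

Shafarevich asked whether the universal cover of a complex projective manifold is holomorphically convex. The answer is positive when the fundamental group is linear \cite{EKPR}, while a counterexample among surfaces has recently been announced \cite{OAI}. Hirzebruch's covering surfaces $M_N(\A)$ \cite{Hirz,BHH} are a classical family for which the question can be settled without knowing whether the group is linear.

\begin{theoi}[Eyssidieux {\cite[Theorems 2 and 2.7]{Eys}}]\label{main}
Let $\A$ be an arrangement of lines in $\PP^2$ with no common point, and let $N\ge1$. Then $M_N(\A)$ has a holomorphically convex universal cover.
\end{theoi}

The only earlier proof I know is that of \cite{Eys}. It projects from the multiple points of $\A$ to obtain a map to a product of orbifold curves, an idea it traces to Sommese \cite{Som}. The difficulty arises when the centres of projection are collinear. The argument then branches according to whether there are zero, one or several centres, whether their line belongs to $\A$, and whether $N=2$. Lines are deleted by a theorem of Nori \cite{Nori}, triple points are removed for $N=2$ by deforming $\A$ and applying van Kampen's theorem for orbifolds, and the remaining group is computed from a theorem of Fan \cite{Fan}.

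I keep the projections, and the argument of \cite{Eys} for non-collinear centres. All the other steps are replaced by Lemma \ref{key}: \emph{if the centres lie on a line $L$, then all meridians of a line $H\ne L$ of $\A$ lie in the local group at the point $H\cap L$.} The orbifold fundamental group is therefore a product of normal subgroups, each contained in a local group, and the theorem follows quickly. The arrangement is never modified, and neither stacks nor the theorems of Nori and Fan are needed. Apart from textbook material, the one result used is Stein's theorem that an unramified covering of a normal Stein space is Stein \cite{Stein}.

The tools in the proof of the lemma are classical. They are the pencil of lines of Zariski and van Kampen, and the sliding of a meridian along its curve, familiar from work on Zariski's conjecture (see \cite{Nori}). For $N\ge3$ the lemma is a close relative of the product theorems of Oka--Sakamoto \cite{OS} and Fan \cite{Fan}; see also \cite{CDP}. That a triple point has an abelian local group when $N=2$ was noticed in \cite[Lemma 2.6]{Eys}, and is reproved below.

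The first section sets up the surfaces and their groups, the second proves Theorem \ref{main}, and the third contains complements which the proof does not use.

\section{Hirzebruch covering surfaces, projections and local groups}

\subsection{The surface and its fundamental group}

Let $Z$ be a hypersurface in a connected complex manifold $V$. A \emph{meridian} of a component of $Z$ is the class of a loop in $V\setminus Z$ which follows an arbitrary path, runs once positively around a small disc transverse to that component, and returns along the path. The meridians of a component form a conjugacy class. The map $\pi_1(V\setminus Z)\to\pi_1(V)$ is onto, and its kernel is generated by all the meridians.

Fix $\A$ as in Theorem \ref{main}, and let $m(p)$ be the number of its lines through a point $p$. Let $\bar X\to\PP^2$ be the blow-up of the points with $m(p)\ge3$, with exceptional curves $E_p$. The preimage $D$ of the lines has normal crossings. Put $X=\bar X\setminus D$. Let $M^\circ\to X$ be the covering defined by $\pi_1(X)\to H_1(X,\Z/N\Z)$. The \emph{Hirzebruch covering surface} $M=M_N(\A)$ is the normalization of $\bar X$ in $M^\circ$. For $N=1$ it is $\bar X$, which is compact and simply connected, so assume $N\ge2$.

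The $\Z/N\Z$-module $H_1(X,\Z/N\Z)$ is generated by the classes $[H]$ of the meridians of the lines, with the single relation $\sum_H[H]=0$. A meridian of $E_p$ has class $\sum_{H\ni p}[H]$. As no point lies on all the lines, the two meridians at any crossing of $D$ generate a copy of $(\Z/N\Z)^2$. Hence $M\to\bar X$ has the local form $(u,v)\mapsto(u^N,v^N)$ over a crossing and $(u,v)\mapsto(u^N,v)$ over a smooth point of $D$. In particular $M$ is a smooth projective surface.

Let $G$ be the quotient of $\pi_1(X)$ by the $N$-th powers of all meridians of the components of $D$. These powers are exactly the meridians of $M\setminus M^\circ$, so
$$\pi_1(M)=\ker\bigl(G\to H_1(X,\Z/N\Z)\bigr)=[G,G].$$
Images of meridians in $G$ will also be called meridians.

\subsection{Projection from a multiple point}\label{proj}

Suppose $m(p)\ge3$. Identify $E_p$ with the pencil of lines through $p$, and let $S_p\subset E_p$ consist of those in $\A$. Projection from $p$ is a holomorphic map $\pr_p:\bar X\to E_p$ which sends $X$ to $E_p\setminus S_p$.

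Let $C_p\to E_p$ be the branched covering defined by $H_1(E_p\setminus S_p,\Z/N\Z)$, and let $\Gamma_p$ be the quotient of $\pi_1(E_p\setminus S_p)$ by the $N$-th powers of the meridians. As above, $\pi_1(C_p)=[\Gamma_p,\Gamma_p]$. By functoriality of $H_1$, the map $\pr_p$ lifts to $M^\circ\to C_p$. The lift extends to $M$ by Riemann's extension theorem, since $C_p\to E_p$ is finite. Moreover $\pr_p$, being holomorphic on $\bar X$, sends each meridian of $D$ to a possibly trivial power of a meridian. This gives
$$f_p:M\to C_p\qquad\text{and}\qquad\phi_p:G\to\Gamma_p,$$
where $\phi_p$ restricts to $f_{p*}$ on $\pi_1(M)$. Note that \emph{$\phi_p$ kills the meridians of every line not through $p$}, because $\pr_p$ sends a general point of such a line outside $S_p$.

\begin{defi}
A point $p$ is \emph{essential} if $m(p)(1-1/N)\ge2$. This means $m(p)\ge3$ when $N\ge3$, and $m(p)\ge4$ when $N=2$. The set of essential points is denoted by $T$.
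\end{defi}

A degree $d$ covering of $E_p$, with ramification index $N$ at all points over $S_p$ and unramified elsewhere, has Euler characteristic $d\bigl(2-m(p)(1-1/N)\bigr)$. So if $p\in T$, the curve $C_p$ has positive genus. If $p\notin T$, the preimage of $E_p$ in $M$ is a disjoint union of smooth rational curves.

\subsection{Local groups}

For each point $p$ with $m=m(p)\ge1$, choose an open ball $U_p$ centred at $p$ in an affine chart, meeting only those lines of $\A$ which pass through $p$. Projection from $p$ makes $U_p\cap X$ a bundle of punctured discs over $\PP^1$ minus $m$ points, and there is the classical presentation
$$\pi_1(U_p\cap X)=\langle a_1,\dots,a_m\mid e:=a_1\cdots a_m\text{ is central}\rangle .$$
The $a_i$ are meridians of the $m$ lines. The element $e$ generates the group of the fibre, so it is a meridian of $E_p$ if $m\ge3$. The \emph{local group} $\Lambda_p$ is the image of $\pi_1(U_p\cap X)$ in $G$. It is well defined up to conjugation.

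\begin{lem}\label{local}
If $p\notin T$, then $\Lambda_p$ is finite and abelian. If $p\in T$, then $\Lambda_p\cap\ker\phi_p$ is the finite group generated by $e$.
\end{lem}

\begin{proof}
Let $p\notin T$. If $m\le2$, the presented group is already abelian. Otherwise $m=3$ and $N=2$. In $G$ we then have $a_i^2=e^2=1$ and $(a_1a_2)^2=(ea_3^{-1})^2=1$, so the generators $a_1,a_2,e$ of $\Lambda_p$ commute. In both cases $\Lambda_p$ is finite because $a_i^N=1$.

If $p\in T$, the kernel of $\pi_1(U_p\cap X)\to\Gamma_p$ is generated by the central element $e$ and the conjugates of the $a_i^N$. In $G$ the latter are trivial, and $e^N=1$.
\end{proof}

\section{The Shafarevich conjecture for the surfaces $M_N(\A)$}

\subsection{Collinear essential points}

In this subsection $L$ is any line of $\PP^2$ containing $T$. It need not belong to $\A$, and $T$ may be empty.

\begin{lem}\label{key}
Let $H\ne L$ be a line of $\A$, and let $p=H\cap L$. Then $\Lambda_p$ contains every meridian of $H$.
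\end{lem}

\begin{proof}
The meridians of $H$ form a conjugacy class, so we are free to choose the base point and the conjugate of $\Lambda_p$. We shall find a meridian $\gamma\in\Lambda_p$ of $H$ and a subgroup $K\subset G$ such that
$$\text{(a) }\ G=\Lambda_pK,\qquad\qquad\text{(b) }\ \gamma\text{ commutes with every element of }K.$$
This suffices: if $g=\lambda\kappa$ with $\lambda\in\Lambda_p$ and $\kappa\in K$, then $g\gamma g^{-1}=\lambda\gamma\lambda^{-1}\in\Lambda_p$.

Take affine coordinates $(x,y)$ on $\C^2=\PP^2\setminus L$ with $H=\{x=0\}$. The affine lines through $p$ are the vertical ones. Let $\Sigma\subset\C$ be the finite set of abscissae of the vertical lines of $\A$ and of the intersection points of $\A$ in $\C^2$. Let $q_j=(0,y_j)$ be the intersection points on $H\setminus L$. Choose disjoint closed discs $\Delta_j$ centred at the $y_j$, and let $W$ be the complement of their interiors in $\C$. If these discs, and then $\Delta=\{|x|\le\varepsilon\}$, are small enough, we have
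$$\varepsilon\notin\Sigma,\qquad\Delta\times\Delta_j\subset U_{q_j},\qquad\partial\Delta\times W\subset X.$$
Take $y_0\in W$ so large that the circle $\gamma=\partial\Delta\times\{y_0\}$ lies in $U_p$, and use $b=(\varepsilon,y_0)$ as base point for both $G$ and $\Lambda_p$. Then $\gamma$ is a meridian of $H$ lying in $\Lambda_p$. Let $\Phi=X\cap(\{\varepsilon\}\times\C)$, and let $K$ be the image of $\pi_1(\Phi,b)$ in $G$.

(a) Put $X'=X\cap((\C\setminus\Sigma)\times\C)$. This is $X$ with finitely many lines removed, so $\pi_1(X')\to G$ is onto. Over $\C\setminus\Sigma$ the lines of $\A$ are disjoint graphs, so $x:X'\to\C\setminus\Sigma$ is a fibre bundle with fibre $\Phi$. Its restriction to $X'\cap U_p$ is a bundle of punctured discs over the same base, hence is surjective on $\pi_1$. The exact sequence $\pi_1(\Phi)\to\pi_1(X')\to\pi_1(\C\setminus\Sigma)$ now shows that $K$ is normal in $G$ and that $G=\Lambda_pK$.

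(b) All punctures of $\Phi$ lie inside the discs $\Delta_j$. Hence $\pi_1(\Phi,b)$ is generated by loops $w\delta w^{-1}$, where $w$ is a path in $\{\varepsilon\}\times W$ from $b$ to some $\{\varepsilon\}\times\partial\Delta_j$, and $\delta$ is a loop in $X\cap(\{\varepsilon\}\times\Delta_j)$. Slide the circle $\gamma$ along $w$ inside $\partial\Delta\times W$. This gives $\gamma=w\gamma'w^{-1}$, with $\gamma'$ a loop in $X\cap(\Delta\times\Delta_j)$. Both $\gamma'$ and $\delta$ lie in $U_{q_j}$, so $\gamma$ and $w\delta w^{-1}$ belong to the same conjugate of $\Lambda_{q_j}$. As $q_j\notin L$, this point is not essential, and $\Lambda_{q_j}$ is abelian by Lemma \ref{local}.
\end{proof}

\begin{prop}\label{finite}
If $T\subset L$, then $\phi=(\phi_p)_{p\in T}:G\to\prod_{p\in T}\Gamma_p$ has finite kernel.
\end{prop}

\begin{proof}
Let $p_1,\dots,p_r$ be the points where the lines of $\A\setminus\{L\}$ meet $L$. Let $G_i\subset G$ be generated by all meridians of the lines of $\A\setminus\{L\}$ through $p_i$. It is a normal subgroup, and $G_i\subset\Lambda_{p_i}$ by Lemma \ref{key}. Since $\PP^2\setminus L$ is simply connected, the meridians of $\A\setminus\{L\}$ generate $\pi_1(X\setminus L)$, which maps onto $G$. Therefore $G=G_1\cdots G_r$.

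Let $g=g_1\cdots g_r\in\ker\phi$, with $g_i\in G_i$. If $p_i\in T$, then $\phi_{p_i}$ kills $G_j$ for all $j\ne i$, so $g_i\in\Lambda_{p_i}\cap\ker\phi_{p_i}$. If $p_i\notin T$, we still have $g_i\in\Lambda_{p_i}$. By Lemma \ref{local}, each $g_i$ is thus confined to a finite set.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

A tilde will denote a universal cover. It is enough to map $\wt M$ properly and holomorphically to a Stein space. Consider
$$F=(f_p)_{p\in T}:M\longrightarrow P=\prod_{p\in T}C_p,$$
where $P$ is a point if $T$ is empty. The curves $C_p$ have positive genus, so $\wt P$ is a product of discs and copies of $\C$, and is Stein.

Suppose that $T$ lies on a line. Let $M'\to M$ be the covering attached to $\ker F_*$. It is a connected component of $M\times_P\wt P$, so it is proper over $\wt P$. The group $\ker F_*=\pi_1(M)\cap\ker\phi$ is finite by Proposition \ref{finite}. Hence $\wt M\to M'$ is finite, and $\wt M\to\wt P$ is proper.

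Suppose that $T$ lies on no line. The irreducible curves contracted by $\pr_p$ are the strict transforms of the lines through $p$ and the $E_q$ with $q\ne p$. So the curves contracted by $F$ are those lying over the $E_q$ with $q\notin T$. By \S\ref{proj} they are finitely many disjoint smooth rational curves. Let $M\to Y\to P$ be the Stein factorization of $F$, so that $Y$ is normal and finite over $P$. The map $M\to Y$ just collapses these $2$-spheres to points, so it is an isomorphism on $\pi_1$. Thus $\wt M=M\times_Y\wt Y$ is proper over $\wt Y$. Finally, $Y\times_P\wt P$ is finite over $\wt P$, hence Stein, and $\wt Y$ is an unramified covering of one of its components. By Stein's theorem, $\wt Y$ is Stein. \qed

\section{Final remarks}

\subsection{The fundamental group in the collinear case}

With a few more lines, the argument identifies $\pi_1(M)$. For $T=\emptyset$ and $N=2$ this recovers \cite[Theorem 2.4]{Eys}.

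\begin{prop}
If $T$ lies on a line, then $F_*:\pi_1(M)\to\prod_{p\in T}\pi_1(C_p)$ is an isomorphism.
\end{prop}

\begin{proof}
In the proof of Lemma \ref{key}, the normal subgroup $K$ contains the meridians of all lines not through $p$, and it is centralized by every conjugate of $\gamma$. So the groups $G_i$ commute with each other, and $\pi_1(M)=[G,G]$ is the product of the $[G_i,G_i]$. For $p_i\notin T$ this factor is trivial. For $p_i\in T$, the surjection $\phi_{p_i}$ kills the other $G_j$, so it maps $[G_i,G_i]$ onto $[\Gamma_{p_i},\Gamma_{p_i}]=\pi_1(C_{p_i})$. It is also injective on $[G_i,G_i]$. Indeed, an element of the kernel is a power of $e$ by Lemma \ref{local}, and $\langle e\rangle\simeq\Z/N\Z$ injects into the abelian group $H_1(X,\Z/N\Z)$.
\end{proof}

\begin{rem}
The map $\phi$ itself need not be injective. Take $N\ge3$, three general lines through a point $p$ and three general lines through a point $p'$. Then $\phi:G\to\Gamma_p\times\Gamma_{p'}$ is onto, but the two abelianizations are $(\Z/N\Z)^5$ and $(\Z/N\Z)^4$. So, when $L\notin\A$, the isomorphism asserted in the proof of \cite[Lemma 2.8]{Eys} holds only up to a finite kernel. The conclusion of that lemma is not affected.
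\end{rem}

\subsection{Unequal weights}

The corresponding problem for unequal weights is raised in \cite[\S3.3]{Eys} and is not addressed here. There a finite local group can be non-abelian, as at a triple point whose lines have weights $2,3,5$, and the proof of (b) no longer applies.

\end{document}
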